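# Pinch Points in Ho₂Ti₂O₇: an Exact Property of the Dipolar Spin Ice Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dipolar spin ice model reproduces the bow-ties seen in diffuse neutron scattering from Ho₂Ti₂O₇. Approximate theories and simulations indicate that their pinch points are infinitely sharp, whereas the measured ones are broad. We prove that the single spin flip response of the untruncated model is discontinuous at the zone centre, at every temperature and in every ergodic Gibbs state. With cubic symmetry, the longitudinal and transverse scattering at any nonzero frequency are in the exact ratio $1/|1+\chi|^2$, where $\chi$ is the ac susceptibility. For equal-time scattering we prove the ratio $1/(1+\chi)$ with Ho₂Ti₂O₇ parameters at all $T\ge5$ K, and at any temperature for sufficiently weak dipolar coupling. In other cubic states it can fail only if relaxation becomes arbitrarily slow at long wavelength.

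---

In a spin ice, Ising moments on corner-sharing tetrahedra favour configurations with two spins pointing into each tetrahedron and two out [1]. This rule makes the magnetization divergence-free, and is expected to produce pinch points, at which the structure factor depends on the direction of approach [2]. At any positive temperature the rule is broken by magnetic monopoles [3]. Whether the pinch points survive is therefore a basic question about spin ice correlations.

For Ho₂Ti₂O₇, Bramwell *et al.* [4] observed bow-ties of diffuse scattering and matched them with Monte Carlo simulations of the dipolar spin ice model [5]. That comparison identified the Hamiltonian, but its 1024 spins could not resolve the centres of the bow-ties. These were later measured with polarized neutrons [6].

Sen, Moessner and Sondhi [7] argued from large-$n$ theory and the leading high temperature term that dipolar forces keep the pinch points sharp at all temperatures. A continuum theory of monopole currents gives corresponding dynamical formulae [8]. Twengström, Henelius and Bramwell [9] supported this picture with simulations of 65536 spins. They found, however, that experiment is described by a screened theory with broad pinch points. They called this the pinch point paradox, and listed a flaw in the standard method of simulation among its possible causes. Rigorous no-screening theorems exist for dipole gases, at low activity or with special short-distance interactions [10]. To our knowledge none covers frustrated Ising dipoles.

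In this Letter we prove that the unscreened form anticipated in Refs. [7–9] is exact for the dynamical response of the model, with no expansion and no assumed decay of correlations. We then treat the equal-time scattering.

We set $k_B=r_{\rm nn}=1$ and $\beta=1/T$. A site $i=(x,\alpha)$ is corner $\alpha$ of the up tetrahedron at the fcc point $x$. Its moment is $\sigma_i\mathbf e_\alpha$, with $\sigma_i=\pm1$ and $\mathbf e_\alpha$ the outward $\langle111\rangle$ axis. The Hamiltonian of Ref. [4] is $H=\sum_{i<j}K_{ij}\sigma_i\sigma_j$, with $K_{ii}=0$ and

$$
K_{ij}=J_{\rm nn}A_{ij}+D\,\frac{\mathbf e_i\cdot\mathbf e_j-3(\mathbf e_i\cdot\hat{\mathbf r}_{ij})(\mathbf e_j\cdot\hat{\mathbf r}_{ij})}{r_{ij}^3}. \tag{1}
$$

Here $A$ is the adjacency matrix, $D>0$ and $D_{\rm nn}=5D/3$. For Ho₂Ti₂O₇, $J_{\rm nn}=-0.52$ K and $D=1.41$ K. Fourier transforms are the $4\times4$ matrices $\hat K_{\alpha\alpha'}(q)=\sum_xK_{0\alpha,x\alpha'}e^{iq\cdot x}$, and $dq$ is normalized measure on the Brillouin zone.

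To control the dipolar sum, spread each dipole uniformly over a ball of radius $\sqrt3/2$, with form factor $\hat\rho(k)$. The balls have interaction matrix $DM$, where

$$
M_{ij}=\int\frac{d^3k}{(2\pi)^3}\,4\pi|\hat\rho(k)|^2(\hat k\cdot\mathbf e_i)(\hat k\cdot\mathbf e_j)\,e^{ik\cdot\mathbf r_{ij}}
$$

is positive semidefinite. Only neighbouring balls overlap, so Newton's theorem gives [11]

$$
K=(J_{\rm nn}+D_{\rm nn})A+D(M-m_0I-m_1A),\qquad m_0=\frac8{3\sqrt3},\quad m_1=\frac{67}{81}-\frac{m_0}3. \tag{2}
$$

Folding the integral into the zone expresses $\hat M(q)$ as a sum over reciprocal lattice vectors. It converges uniformly, since $|\hat\rho|^2=O(k^{-4})$. Hence $\hat K$ is bounded, and is continuous except at $q=0$. The cell volume is $4\sqrt2$, so as $q\to0$ with $q/|q|\to n$,

$$
\hat K(q)\to K_0+\lambda\,p(n)p(n)^{\mathsf T},\qquad p_\alpha(n)=n\cdot\mathbf e_\alpha,\quad\lambda=\frac{\pi D}{\sqrt2}, \tag{3}
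$$

where $K_0$ is independent of $n$.

The local field $h_i=-\beta\sum_jK_{ij}\sigma_j$ is not absolutely convergent, so we treat it as part of the configuration. Flipping spin $j$ reverses $\sigma_j$ and adds $2\beta K_{ij}\sigma_j$ to each $h_i$. Write $f^j$ for a function $f$ evaluated after this flip. A *Gibbs state* is a law $\mu$ of $(\sigma,h)$, invariant under fcc translations, such that

$$
\mathbb E[f^j]=\mathbb E[e^{-2\sigma_jh_j}f]\qquad\text{for all } j \text{ and } f\ge0. \tag{4}
$$

No summation convention or sample shape is assumed. Bulk limits of finite crystals are Gibbs states, and so are their ergodic components [12]. We call a state *cubic* if it is ergodic and invariant under the symmetries of a tetrahedron.

Let $E_i$ be the conditional average over spin $i$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$. Single spin flip (heat bath) dynamics is $e^{-t\mathcal L}$, with $\mathcal L=\sum_i(1-E_i)$. It is the limit of the dynamics $e^{-t\mathcal L_\Lambda}$ in which only a finite set $\Lambda$ of spins moves [13]. Its Dirichlet form is $\mathcal E(f)=\sum_i\|f-E_if\|^2$.

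Let $S(q,t)$ be the Fourier transform of ${\rm Cov}(\sigma_i,e^{-t\mathcal L}\sigma_j)$, and $G(q,z)$ that of $\langle\sigma_i,\mathcal L(z+\mathcal L)^{-1}\sigma_j\rangle$. The susceptibility at frequency $\omega$ is $\beta G(q,-i\omega)$. The matrix $\mathcal E(\sigma_i,\sigma_j)$ is diagonal with entries at most one. The spectral theorem therefore gives positive matrix measures $\nu_q$, of mass at most $I$, with

$$
G(q,z)=\int_0^\infty\frac{\nu_q(dr)}{z+r},\qquad S(q,\omega)=\frac{{\rm Im}\,G(q,-i\omega)}{\pi\omega}\quad(\omega\ne0). \tag{5}
$$

Here $S(q,\omega)$ is the dynamic structure factor. These densities are defined almost everywhere, and limits in $q$ are taken outside a null set. Our main result is the following.

**(I)** *For every $T>0$, every $J_{\rm nn}$, every ergodic Gibbs state and every $z>0$, there is a positive definite matrix $G_0(z)$, independent of $n$, such that*

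$$
G(q,z)^{-1}\to G_0(z)^{-1}+\beta\lambda\,p(n)p(n)^{\mathsf T}\qquad(q\to0,\ q/|q|\to n). \tag{6}
$$

Thus fluctuations leave the singularity (3) entirely unrenormalized.

In a cubic state $G_0$ commutes with all permutations of the sublattices. It therefore acts as a scalar $G_T(z)>0$ on the three-dimensional space spanned by the $p(n)$, which describes the magnetization. Since $p(n)\cdot p(n')=\frac43n\cdot n'$, the limiting responses transverse and parallel to $q$ are

$$
G_T(z)\quad\text{and}\quad G_L(z)=\frac{G_T(z)}{1+\chi(z)},\qquad\chi(z)=\tfrac43\beta\lambda\,G_T(z). \tag{7}
$$

The quantity $\chi$ is the transverse susceptibility in SI units. By (5) and Vitali's theorem, these limits extend to all $z\notin(-\infty,0]$. Moreover $G_T$ has the form (5) with a nonzero positive measure, so ${\rm Re}\,\chi(-i\omega)\ge0$ and ${\rm Im}\,\chi(-i\omega)\ne0$. Taking imaginary parts in (7) gives

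$$
S_L(\omega)=\frac{S_T(\omega)}{|1+\chi(-i\omega)|^2}<S_T(\omega)\qquad\text{for all }\omega\ne0,\ T>0. \tag{8}
$$

Neutrons see this jump directly. At $(0,0,2)$ the sublattice phases are proportional to ${\rm sgn}\,e^z_\alpha$, and multiplication by this sign interchanges $e^x_\alpha$ and $e^y_\alpha$, up to a common sign. If $q$ makes an angle $\theta$ with $[001]$, the standard intensity formula [4] therefore has the limit

$$
I\big((0,0,2)+q\big)\propto2S_T-(S_T-S_L)\sin^2\theta. \tag{9}
$$

To prove (I) we study the equation obeyed by the discrete gradient of the response. This idea comes from Helffer and Sjöstrand and from Naddaf and Spencer [14], who used it for continuous fields with convex energy. Here the parameter $z$ takes the place of convexity. Below, $c$ and $C$ are positive constants independent of volume and wavevector. Define

$$
c_i=e^{-\sigma_ih_i},\quad\eta_i=\sigma_ic_i,\quad s_i={\rm sech}\,h_i,\quad\partial_if=\tfrac12\sigma_i(f-f^i),\quad d_i=s_i\partial_i.
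$$

Summing over the two values of $\sigma_i$ gives

$$
E_ic_i=s_i,\qquad E_ic_i^2=1,\qquad E_i[\eta_if]=d_if,\qquad f-E_if=\eta_id_if.
$$

In particular $\mathcal E(f)=\sum_i\|d_if\|^2$.

Let $L^2_i$ consist of the functions unchanged by flipping $i$, and put $V_{ij}=\tanh\beta K_{ij}$. For $i\ne j$, $v\in L^2_i$ and $u\in L^2_j$,

$$
\langle\eta_iv,\eta_ju\rangle=V_{ij}\langle c_iv,c_ju\rangle+\langle d_jv,\,w_{ij}\,d_iu\rangle, \tag{10}
$$

where the function $w_{ij}$ satisfies $c\le w_{ij}\le C$. Two-spin formulae of this Bochner type have been used to bound spectral gaps [15,16].

To check (10), condition on everything except the two spins. Their law is $Z^{-1}\exp(b\sigma_i+b'\sigma_j-\kappa\sigma_i\sigma_j)$, with $\kappa=\beta K_{ij}$. Multiplying it by $c_ic_j$ gives $Z^{-1}e^{\kappa\sigma_i\sigma_j}$. With $v=v_0+v_1\sigma_j$ and $u=u_0+u_1\sigma_i$, the left side of (10) becomes

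$$
(4/Z)\,(\bar v_0u_0\sinh\kappa+\bar v_1u_1\cosh\kappa).
$$

The expression for $\langle c_iv,c_ju\rangle$ has $\sinh$ and $\cosh$ interchanged. This proves (10) with $w_{ij}=4/(Zs_is_j\cosh\kappa)$. Each of $Z/(4\cosh b\cosh b')$, $s_i\cosh b$, $s_j\cosh b'$ and $\cosh\kappa$ lies between $e^{-|\kappa|}$ and $e^{|\kappa|}$, which gives the bounds on $w_{ij}$.

For a gradient $u_i=d_ig$ the last term of (10) is nearly a square. The product rule gives

$$
d_ju_i=s_is_j\,\partial_i\partial_jg+s_j(\partial_js_i)(\partial_ig)^j.
$$

The first term is symmetric in $i$ and $j$. The second has norm at most $C|K_{ij}|\,\|u_i\|$. This is because $|\partial_js_i|\le C|K_{ij}|(s_i)^j$, while (4) gives $\|s_jf^j\|=\|s_jc_jf\|\le2\|f\|$. Using $2\,{\rm Re}\,\bar XX'\ge|X|^2-|X-X'|^2$, we obtain

$$
{\rm Re}\,\langle d_ju_i,w_{ij}d_iu_j\rangle\ge c\|d_ju_i\|^2-CK_{ij}^2\big(\|u_i\|^2+\|u_j\|^2\big). \tag{11}
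$$

Since $V-\beta K$ is absolutely summable, $V$ is bounded on $\ell^2$. Also $\sum_jK_{ij}^2<\infty$ and $\|c_iu_i\|=\|u_i\|$. Expanding $\|\mathcal L_\Lambda g\|^2=\|\sum_{i\in\Lambda}\eta_iu_i\|^2$ by (10) and (11) therefore yields, at every temperature,

$$
\sum_{i,j\in\Lambda}\|d_jd_ig\|^2\le C\Big(\|\mathcal L_\Lambda g\|^2+\sum_{i\in\Lambda}\|d_ig\|^2\Big). \tag{12}
$$

We now derive the equation for the gradient. Let $\mathcal W$ be the Hilbert space of families $u_i\in L^2_i$ with

$$
\|u\|_{\mathcal W}^2=\sum_i\big(\|u_i\|^2+\mathcal E(u_i)\big)<\infty.
$$

By (10) and the Cauchy–Schwarz inequality, $Yu=\sum_i\eta_iu_i$ is a bounded map from $\mathcal W$ to $L^2(\mu)$. It satisfies $\langle f,Yu\rangle=\sum_i\langle d_if,u_i\rangle$ whenever $\mathcal E(f)<\infty$.

Take a finite sum $F=\sum_ia_i\sigma_i$ and put $g_\Lambda=(z+\mathcal L_\Lambda)^{-1}F$. With $\mathcal E_\Lambda$ the form of $\mathcal L_\Lambda$,

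$$
\|\mathcal L_\Lambda g_\Lambda\|^2+z\,\mathcal E_\Lambda(g_\Lambda)=\mathcal E_\Lambda(F,g_\Lambda)\le\|a\|\,\mathcal E_\Lambda(g_\Lambda)^{1/2}.
$$

So for $g_\Lambda$ the right side of (12) is at most $C_z\|a\|^2$. As $\Lambda$ grows, $g_\Lambda\to g=(z+\mathcal L)^{-1}F$. By Fatou's lemma the family $u_i=d_ig$ obeys

$$
\|u\|^2_{\mathcal W}\le C_z\|a\|^2. \tag{13}
$$

Consequently $Yu=\mathcal Lg=F-zg$. Pairing this with $Yv$ gives

$$
\langle Yv,Yu\rangle+z\sum_i\langle v_i,u_i\rangle=\sum_i\langle v_i,s_i\rangle\,a_i\qquad(v\in\mathcal W). \tag{14}
$$

The response is recovered from $\langle\sigma_i,\mathcal Lg\rangle=\mathbb E[s_iu_i]$.

We next resolve (14) into wavevectors. Write translations on $L^2(\mu)$ as $U_x=\int e^{ik\cdot x}P(dk)$, with $P$ their spectral measure. Let $W\subset\mathcal W$ be the separable space of families supported on the cell $x=0$. The map

$$
u\mapsto u_\alpha(q)=\sum_xe^{-iq\cdot x}U_{-x}u_{x\alpha}
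$$

is unitary from $\mathcal W$ onto $L^2(dq;W)$. By (10), $\langle Yv,Yu\rangle=\int B_q(v(q),u(q))\,dq$, where for $v,u\in W$

$$
B_q(v,u)=\langle v,u\rangle+\sum_{\alpha\alpha'}\int\hat V_{\alpha\alpha'}(q+k)\,\langle c_\alpha v_\alpha,P(dk)\,c_{\alpha'}u_{\alpha'}\rangle+\sum_xe^{iq\cdot x}R_x(v,u), \tag{15}
$$

$$
R_x(v,u)=\sum_{\alpha\alpha'}\langle d_{x\alpha'}v_\alpha,\;w_{0\alpha,x\alpha'}\,d_{0\alpha}U_xu_{\alpha'}\rangle .
$$

Here $\langle v,u\rangle=\sum_\alpha\langle v_\alpha,u_\alpha\rangle$, and coincident sites are omitted from $R_0$. The forms $B_q$ are uniformly bounded on $W$. They are nonnegative for almost every $q$, because $\|Yu\|^2\ge0$.

Put $\ell_\alpha(u)=\mathbb E[s_\alpha u_\alpha]$, which also equals $\mathbb E[c_\alpha u_\alpha]$. For a source $a\in\mathbb C^4$ in the cell $0$, and almost every $q$, Eq. (14) becomes

$$
B_q(v,u(q))+z\langle v,u(q)\rangle=\ell(v)^\dagger a\quad(v\in W),\qquad G(q,z)\,a=\ell(u(q)). \tag{16}
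$$

Apply (13) to linear combinations of translates of this source. For every trigonometric polynomial $\phi$ it gives $\int|\phi|^2\|u(q)\|_W^2\,dq\le C_z|a|^2\int|\phi|^2dq$. Hence $\|u(q)\|_W$ is bounded uniformly in $q$.

Now let $q\to0$ along $n$. The tails of the last sum in (15) obey

$$
\sum_{|x|>r}|R_x(v,u)|\le C\|v\|_W\Big(\sum_{|x|>r}\sum_{\alpha\alpha'}\|d_{x\alpha}u_{\alpha'}\|^2\Big)^{1/2},
$$

so that sum has a limit independent of $n$. The part $k\ne0$ of the integral also has such a limit, by dominated convergence. Only the atom at $k=0$ remains. By ergodicity $P(\{0\})$ projects onto the constants, so this atom contributes exactly $\ell(v)^\dagger\hat V(q)\,\ell(u)$. Since $\hat V-\beta\hat K$ is continuous, (3) gives

$$
B_q(v,u)\to B^n(v,u)=B^0(v,u)+\beta\lambda\,\ell(v)^\dagger p(n)p(n)^{\mathsf T}\ell(u), \tag{17}
$$

with $B^0$ independent of $n$. When one argument is fixed, the convergence is uniform for the other in the unit ball of $W$.

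Each $B^n$ is nonnegative, and so is $B^0$. Indeed, given $u$, choose $n$ perpendicular to the real and imaginary parts of $\sum_\alpha\ell_\alpha(u)\mathbf e_\alpha$. Then $B^0(u,u)=B^n(u,u)$.

By (17), every weak limit point of the bounded family $u(q)$ solves the first equation of (16) with $B^n$ in place of $B_q$. That solution is unique, since $B^n\ge0$ and $z>0$. Hence $u(q)$ converges weakly to some $u$, and $G(q,z)a\to\ell(u)=:G^na$. We have

$$
a^\dagger G^na=B^n(u,u)+z\|u\|^2.
$$

This is positive for $a\ne0$, because $\ell$ maps onto $\mathbb C^4$ and so $u\ne0$.

The solution $u$ is orthogonal to $\ker\ell$ in the form $B^n+z$. It therefore minimizes that form among vectors with the same value of $\ell$. Taking $a=(G^n)^{-1}\xi$ gives

$$
\xi^\dagger(G^n)^{-1}\xi=\min_{\ell(u)=\xi}\big\{B^0(u,u)+z\|u\|^2\big\}+\beta\lambda\,|p(n)\cdot\xi|^2.
$$

The minimum is a quadratic form in $\xi$ that does not depend on $n$ and is at least $z|\xi|^2$. It defines $G_0(z)^{-1}$, and (I) is proved. The proof is unchanged by finite-range further neighbour exchange or by a uniform applied field.

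We now turn to the equal-time structure factor $S(q)=S(q,t=0)$, the quantity modelled in Ref. [4].

**(II)** *In a cubic state, suppose that near $q=0$ one has $\|S(q,t)\|\le\epsilon(t)$, with $\epsilon$ bounded and $\epsilon(t)\to0$ as $t\to\infty$. Then $S(q)$ has a limit along every direction, and*

$$
S_L=\frac{S_T}{1+\chi},\qquad\chi=\frac{2\sqrt2\,\pi D}{3T}\,S_T>0. \tag{18}
$$

*In particular, the spin correlations are not absolutely summable.*

This follows from the spectral identity

$$
S(q)-G(q,z)=z\int_0^\infty e^{-zt}S(q,t)\,dt\ \ge0. \tag{19}
$$

Under the hypothesis the right side vanishes as $z\to0$, uniformly near $q=0$. We may therefore exchange the limits $q\to0$ and $z\to0$ in (7). As $z$ decreases, $G_T(z)$ increases to a finite positive limit, which is $S_T$. This proves (18). Inserting the approximate value $S_T=2$ recovers the low temperature estimate of Ref. [7].

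Two consequences of (19) hold in every cubic state. First, the intensity near the origin of reciprocal space, which is purely transverse, is bounded below by a multiple of $G_T(z)>0$. The fall in intensity towards the origin described in Ref. [4] therefore cannot continue to zero in equilibrium.

Second, suppose that the equal-time pinch point were rounded, so that $S_L=S_T\ge G_T(z)$. By (7), the longitudinal part of (19) would then tend to at least $S_L\,\chi(z)/[1+\chi(z)]$, and this bound grows as $z\to0$. A fixed fraction of the longitudinal scattering would thus outlive every finite time as $q\to0$.

In two regimes we can exclude this possibility. Write $V_1=\tanh\beta(J_{\rm nn}+D_{\rm nn})$.

**(III)** *Assume either*

*(a) $V_1\ge0.314\,\beta D$ and $\gamma:=1-2V_1-0.912\,\beta D-(\beta D)^3>0$; or*

*(b) $T>0$ and $J_{\rm nn}>0$ are arbitrary, and $D<D_0(T,J_{\rm nn})$ for a suitable $D_0>0$.*

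*Then in zero field, crystals with free boundaries have a unique bulk state, whatever their shape. It is cubic and obeys (18).*

For Ho₂Ti₂O₇ at 5 K we have $0.350<V_1<0.351$ and $\beta D=0.282$, so $\gamma>0.017$. Both $\gamma$ and $V_1/\beta$ increase on warming. Thus (a) holds for all $T\ge5$ K.

The proof rests on a spectral gap. We show that for some $\gamma>0$,

$$
{\rm Var}\,f\le\gamma^{-1}\mathcal E(f) \tag{20}
$$

on every finite set of spins, in arbitrary site-dependent fields.

For (a) we use a theorem of Guo, Spielman and Zhang [16]: (20) holds for any finite Ising model with $I+V\ge\gamma I>0$. Beyond nearest neighbours, replacing $V$ by $\beta K$ changes the operator by less than $(\beta D)^3$ in norm [17]. Since $M\ge0$, Eq. (2) gives

$$
I+V\ge\big[1-m_0\beta D-(\beta D)^3\big]I+(V_1-m_1\beta D)A.
$$

The quadratic form of $A+2I$ is a sum of squares over tetrahedra, so $A\ge-2I$. As $m_1<0.314$ and $m_0-2m_1<0.912$, we obtain (20) with the stated $\gamma$.

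For (b) we first take $D=0$ and adapt the pairing method of Ref. [18]. Let $\sigma,\sigma'$ be independent samples, and let $\Delta$ be the set where they differ. Given $\Delta$ and the common spins, the fields cancel. Each tetrahedron then has weight $y^{m^2}$, where $y=e^{-\beta J_{\rm nn}}$ and $m$ is the sum of $\sigma$ over its $k$ sites in $\Delta$.

Expand $y^{m^2}$ as a sum over sets of disjoint pairs of opposite spins among these sites, giving weight $\zeta_{kl}$ to a set of $l$ pairs. Counting pairs shows that

$$
\zeta_{k0}=y^{k^2},\quad\zeta_{21}=1-y^4,\quad\zeta_{31}=\frac{y-y^9}2,\quad\zeta_{41}=\frac{y^4-y^{16}}3,\quad\zeta_{42}=\frac{3-4y^4+y^{16}}6.
$$

These weights are positive, so they define random pairings, which divide $\Delta$ into chains and rings $\Pi$. Given the pairings, each $\Pi$ takes its two alternating configurations independently and with equal probability. Reversing all of them turns $\sigma$ into $\sigma'$. Fourier expansion in these signs gives

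$$
2\,{\rm Var}\,f=\mathbb E|f(\sigma)-f(\sigma')|^2\le\mathbb E\sum_\Pi|f(\sigma)-f(\sigma^\Pi)|^2,
$$

where $\sigma^\Pi$ has $\Pi$ reversed.

Reverse $\Pi$ one spin at a time, in order along it, in both samples. The Cauchy–Schwarz inequality costs a factor $|\Pi|$. Just before spin $i$ is reversed, delete the at most two pairs joining the reversed segment to the rest of $\Pi$. The result is an allowed configuration whose weight is within a factor $C(y)$ of the original. It determines the original once we specify $i$, the predecessor of $i$ if any, and whether $\Pi$ was a ring. Hence

$$
{\rm Var}\,f\le C\sum_i\mathbb E\big[N_i\,1_{i\in\Delta}\,|f(\sigma)-f^i(\sigma)|^2\big],
$$

where $N_i$ is the total size of the components containing $i$ or a neighbour of $i$.

Given $\sigma$ and $\sigma'$, each tetrahedron independently has no pairs with probability at least $y^{16}$. Component sizes therefore have geometric tails, and $\mathbb E[N_i|\sigma,\sigma']\le C$. The field $h_i$ varies by at most $12\beta J_{\rm nn}$ between configurations. So the probability that $i\in\Delta$, given $\sigma$, is at most $C$ times the flip rate of spin $i$ in $\sigma$. This proves (20) for $D=0$, with a constant $\gamma_0>0$ independent of the fields.

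To restore $D$ we use Knabe's argument [19]. Let $\Gamma$ be the intersection of the finite system with a block of $R\times R\times R$ cells. For fixed $R$ and $D\to0$, the ratio of the conditional law on $\Gamma$ to a nearest neighbour law tends uniformly to one. For small $D$ we thus have $\|\mathcal L_\Gamma g\|^2\ge\frac12\gamma_0\mathcal E_\Gamma(g)$. Summing over translates of the block and dividing by $R^3$ gives, with $u_i=d_ig$,

$$
\sum_{ij}\varphi_{ij}\langle\eta_iu_i,\eta_ju_j\rangle\ge\tfrac12\gamma_0\,\mathcal E(g).
$$

Here $R^3\varphi_{ij}$ counts the blocks containing both sites, so $1-\varphi_{ij}\le C/R$ for neighbours. The matrix $\varphi$ is positive semidefinite with unit diagonal, so entrywise multiplication by it cannot increase an operator norm. The part of $V$ beyond nearest neighbours has norm at most $CD$. Equations (10) and (11) then give

$$
\sum_{ij}(1-\varphi_{ij})\langle\eta_iu_i,\eta_ju_j\rangle\ge-C(R^{-1}+D)\,\mathcal E(g),
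$$

with $C$ independent of $R$ and of $D\le1$. Choosing $R$ large and then $D$ small, we obtain $\|\mathcal Lg\|^2\ge\frac14\gamma_0\mathcal E(g)$. This proves (20) in case (b).

It remains to pass to the bulk. For a box $\Lambda$, let $b_i=h_i+\beta\sum_{j\in\Lambda}K_{ij}\sigma_j$ be the field from outside it. In a finite crystal $b_i$ has mean zero, and (20) gives

$$
\mathbb E\,b_i^2\le\beta^2\gamma^{-1}\sum_{j\notin\Lambda}K_{ij}^2.
$$

This bound passes to any bulk limit. It shows that $h$ is a function of $\sigma$, and that $\mathbb E\|b\|^2=o(|\Lambda|)$, where $\|b\|^2=\sum_{i\in\Lambda}b_i^2$.

Let $O_\Lambda$ be the sum of the translates inside $\Lambda$ of a local spin observable. By (20), its variance given the outside is $O(|\Lambda|)$. As $b$ is scaled to zero, its conditional mean changes at the rate $|{\rm Cov}(O_\Lambda,b\cdot\sigma)|\le C|\Lambda|^{1/2}\|b\|$. Hence $O_\Lambda/|\Lambda|$ differs from its mean in an isolated box by $o(1)$ in $L^2$. The bulk state is therefore unique and ergodic, and by uniqueness it is cubic.

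Let $E_\Lambda$ be the conditional expectation given the outside of $\Lambda$. The same scaling argument gives $\sum_{i\in\Lambda}\|E_\Lambda\sigma_i\|^2\le\gamma^{-2}\mathbb E\|b\|^2=o(|\Lambda|)$. As $\Lambda$ grows, each $\|E_\Lambda\sigma_i\|$ decreases to a translation invariant limit, which must therefore be zero. For $F=\sum_ia_i\sigma_i$, Eq. (20) implies

$$
\langle F,e^{-t\mathcal L_\Lambda}F\rangle\le\|E_\Lambda F\|^2+\gamma^{-1}e^{-\gamma t}\|a\|^2.
$$

In the limit this says $\|S(q,t)\|\le\gamma^{-1}e^{-\gamma t}$. Thus (II) applies, and (III) is proved.

In conclusion, the Hamiltonian fitted to Ho₂Ti₂O₇ has infinitely sharp pinch points in its dynamical response at every positive temperature, including the ice regime. They are not an artefact of Ewald summation or of a soft-spin approximation. For $T\ge5$ K the same holds for the equal-time scattering, so broadening observed there must come from physics outside the model or from the measurement. Below 5 K we have not proved the equal-time formula for this material without the relaxation hypothesis of (II), and we have not evaluated $\chi$ itself. Equation (8) needs neither, since it relates measurable quantities with no adjustable parameter. Energy-resolved polarized scattering near $(0,0,2)$ could therefore test the model directly.

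---

[1] M. J. Harris *et al.*, Phys. Rev. Lett. **79**, 2554 (1997).

[2] S. V. Isakov, K. Gregor, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **93**, 167204 (2004); C. L. Henley, Phys. Rev. B **71**, 014424 (2005).

[3] C. Castelnovo, R. Moessner and S. L. Sondhi, Nature **451**, 42 (2008).

[4] S. T. Bramwell *et al.*, Phys. Rev. Lett. **87**, 047205 (2001).

[5] B. C. den Hertog and M. J. P. Gingras, Phys. Rev. Lett. **84**, 3430 (2000).

[6] T. Fennell *et al.*, Science **326**, 415 (2009).

[7] A. Sen, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **110**, 107202 (2013).

[8] M. I. Ryzhkin, I. A. Ryzhkin and S. T. Bramwell, arXiv:1306.0653; S. T. Bramwell, Phil. Trans. R. Soc. A **370**, 5738 (2012).

[9] M. Twengström, P. Henelius and S. T. Bramwell, Phys. Rev. Research **2**, 013305 (2020).

[10] Y. M. Park, Commun. Math. Phys. **70**, 161 (1979); J. Fröhlich and T. Spencer, J. Stat. Phys. **24**, 617 (1981); K. Gawędzki and A. Kupiainen, Ann. Phys. **147**, 198 (1983). For a review see D. C. Brydges and Ph. A. Martin, cond-mat/9904122.

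[11] The smearing device is due to L. Onsager, J. Phys. Chem. **43**, 189 (1939). Two balls of unit charge and radius $R$, at distance $r=xR\le2R$, have Coulomb energy $\Phi=R^{-1}\big(\frac65-\frac{x^2}2+\frac{3x^3}{16}-\frac{x^5}{160}\big)$, and $M_{ij}=-(\mathbf e_i\cdot\nabla)(\mathbf e_j\cdot\nabla)\Phi$. Thus $m_0=R^{-3}$. Neighbours have $\mathbf e_i\cdot\mathbf e_j=-\frac13$ and $(\mathbf e_i\cdot\hat{\mathbf r})(\mathbf e_j\cdot\hat{\mathbf r})=-\frac23$. Hence $m_1=\frac23\Phi''-\frac13\Phi'/r=R^{-3}\big(-\frac13+\frac{9x}{16}-\frac{7x^3}{96}\big)$, evaluated at $x=1/R=2/\sqrt3$.

[12] Take finite unions of up tetrahedra whose surface to volume ratio tends to zero, and view each from a uniformly chosen cell. The bound $\|h\|\le\beta\|K\|\,\|\sigma\|$ makes the laws of $(\sigma,h)$ tight, and their limit points are translation invariant. Equation (4) is equivalent to $\mathbb E[r_j(f^j-f)]=0$, with the bounded continuous flip rate $r_j=1/(1+e^{2\sigma_jh_j})$, so it passes to the limit. Since $K_{ij}\to0$ at large distance, a flip does not change spatial averages of bounded, uniformly continuous local functions. Equation (4) therefore holds in almost every ergodic component.

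[13] Precisely, $\mathcal L$ is the operator of the closed form $\mathcal E$ on $\{f:\mathcal E(f)<\infty\}$. This domain is dense, since it contains all bounded Lipschitz local functions by $\sum_jK_{ij}^2<\infty$. The forms $\mathcal E_\Lambda$ increase to $\mathcal E$, so the resolvents and semigroups converge strongly: B. Simon, J. Funct. Anal. **28**, 377 (1978).

[14] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994); A. Naddaf and T. Spencer, Commun. Math. Phys. **183**, 55 (1997).

[15] A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, J. Funct. Anal. **232**, 222 (2006); S. Wang, arXiv:2608.22159.

[16] H. Guo, D. A. Spielman and X. Zhang, arXiv:2610.18639, Theorem 3. In our normalization their bound can be checked from (10). The symmetric operator $\sum_i\cosh(h_i)(1-E_i)$ annihilates only constants, so any centred $f$ equals $Yu$ with $u_i=\partial_ig$. Since $\partial_ju_i=\partial_iu_j$, the last term of (10) is nonnegative, and $\|f\|^2\ge\gamma\sum_i\|u_i\|^2$. Applying the Cauchy–Schwarz inequality to $\|f\|^2=\sum_i\langle d_if,u_i\rangle$ gives (20).

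[17] Use $|\tanh x-x|\le|x|^3/3$ and $|K_{ij}|\le2D/r_{ij}^3$. Beyond nearest neighbours there are 12 sites at distance $\sqrt3$, 12 at distance $2$, and no others closer than $\sqrt5$. At most $(2r+1)^3$ sites lie within distance $r$. Thus $\sum r^{-9}\le12\cdot3^{-9/2}+12\cdot2^{-9}+9\int_{\sqrt5}^\infty(2r+1)^3r^{-10}dr<0.28$, and each absolute row sum of the error is below $0.75(\beta D)^3$.

[18] C. McQuillan, arXiv:1301.2880; M. Dyer, M. Heinrich, M. Jerrum and H. Müller, arXiv:2005.07944. For a uniform field, optimal mixing of the nearest neighbour model was proved by Z. Chen, K. Liu and E. Vigoda, arXiv:2106.03366.

[19] S. Knabe, J. Stat. Phys. **52**, 627 (1988).
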